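\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newenvironment{proof}{\trivlist
\item[\hskip\labelsep{\it Proof}\,:]}{\hfill{$\Box$}\endtrivlist}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\esf{\mathbb{S}}
\def\lc{\mathcal{L}}
\def\nc{\mathcal{N}}
\def\ve{\varepsilon}

\title{Bending Helicoids Along Minimal Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which minimal foliations of a Riemannian three-manifold, among those with no relatively compact leaf, are Colding-Minicozzi limit minimal laminations, and which singular sets of convergence they can have. The singular set is known to consist of curves orthogonal to the leaves. We show that there are exactly two further obstructions, both homological. This classifies the limit foliations of all open subsets of $\R^3$. In a convex open set, every minimal foliation occurs, with every properly embedded family of orthogonal curves.

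As a consequence we answer a question of Meeks and Weber: a properly embedded $C^{1,1}$-curve in a Riemannian three-manifold is the singular set of a limit foliation of some neighborhood if and only if it is not an orientation reversing loop. An example in $\esf^2\times\esf^1$ shows that the hypothesis on the leaves cannot be removed from the classification.
\end{abstract}

\section{Introduction.}

Colding and Minicozzi \cite{cm} described how a sequence of embedded minimal surfaces in a Riemannian three-manifold $N$ can degenerate when it is {\it locally simply connected}. This means that every point is the center of a small ball which all but finitely many of the surfaces meet in simply connected pieces. We study the case in which the limit is a foliation.

Let $\lc$ be a minimal foliation of $N$ and let $S\subset N$ be closed. Let $N_1\subset N_2\subset\dots$ be open sets exhausting $N$, and let $M_n$ be a minimal surface properly embedded in $N_n$. We say that {\it $M_n$ converges to $\lc$ with singular set $S$} if the following hold. Every point of $N$ is a limit of points of $M_n$. The curvature of $M_n$ blows up at every point of $S$. On compact subsets of $N-S$, the curvature stays bounded and the tangent planes converge uniformly to those of $\lc$. If the sequence is also locally simply connected, then $\lc$ is called a {\it Colding-Minicozzi limit minimal lamination} with singular set $S$.

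Meeks \cite{me1,me2} proved that $S$ then consists of $C^{1,1}$-curves orthogonal to the leaves. In the other direction, Meeks and Weber \cite{mw} used Bj\"orling's formula to realize any $C^{1,1}$-curve in $\R^3$, with $\lc$ the foliation of a tube about the curve by flat disks. They asked for a generalization to Riemannian three-manifolds. Later constructions have mostly concerned limits which are not foliations. Hoffman and White \cite{hw1} and Kleene \cite{k1} prescribed closed subsets of a line as blow-up sets, and Hoffman and White \cite{hw2} treated rotationally symmetric metrics and limit leaves. Breiner and Kleene \cite{bk} and Kleene \cite{k2,k3} developed perturbation methods for helicoids of varying scale; \cite{k3} announces an application to subsets of $C^{1,1}$-curves. For parallel planes and several vertical lines, Traizet and Weber \cite{tw} constructed complete periodic examples under a balancing condition on the lines.

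Our main theorem prescribes the metric, the whole foliation and the whole singular set. The leaves may have any topology, and $S$ may be empty, disconnected, or contain closed curves. A {\it meridian} of $S$ is the boundary of a small disk crossing $S$ once. If $\lc$ is transversely oriented, a {\it positive link} is a nonempty finite family of closed curves positively transverse to $\lc$.

\begin{theorem}\label{main}
Let $\lc$ be a transversely oriented minimal foliation of a smooth Riemannian three-manifold $N$, and suppose that no leaf has compact closure. Then $\lc$ is a Colding-Minicozzi limit minimal lamination with singular set $S$ if and only if:
\begin{enumerate}[(A)]
\item $S$ is a properly embedded $C^{1,1}$ one-manifold orthogonal to the leaves;
\item for every relatively compact open $W\subset N$, there is a map $W-S\to\esf^1$ of degree $\pm2$ on every meridian;
\item no positive link is zero in $H_1(N;\Z)$.
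\end{enumerate}
If $\lc$ is not transversely orientable, the same is true with (B) and (C) imposed on the double cover of transverse orientations, where the maps in (B) must turn the deck involution into complex conjugation.
\end{theorem}

In particular, no balancing condition appears. Specializing to a tube answers the question of Meeks and Weber and contains their theorem.

\begin{theorem}\label{curve}
A connected properly embedded $C^{1,1}$-curve $\alpha$ in a Riemannian three-manifold is the singular set of a Colding-Minicozzi limit minimal lamination of some neighborhood of $\alpha$ if and only if $\alpha$ is not an orientation reversing closed curve. In that case, every foliation of an open tubular neighborhood of $\alpha$ by minimal disks, each meeting $\alpha$ once and orthogonally, is such a limit.
\end{theorem}

In $\R^3$ the hypothesis on the leaves is automatic.

\begin{corollary}\label{convex}
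Theorem~\ref{main} applies to every minimal foliation of an open set $O\subset\R^3$. If $O$ is convex, then (A) alone is necessary and sufficient.
\end{corollary}

For general open sets in $\R^3$, each of (B) and (C) can fail; see Section 8. For foliations with compact leaves, the three conditions are no longer sufficient.

\begin{theorem}\label{sharp}
Let $p\ne q$ be points of the round sphere. The foliation of the product $\esf^2\times\esf^1$ by spheres and the set $S=\{p,q\}\times\esf^1$ satisfy (A), (B) and (C). If they arise as a Colding-Minicozzi limit, then $p$ and $q$ are antipodal.
\end{theorem}

We first prove Theorem~\ref{main} when the leaves are the fibers of a smooth map to a circle. There we place helicoids along $S$ and correct them by a fixed point argument. Since the leaves leave every compact set, errors can be pushed out of the region of interest by Runge approximation in the sense of Lax and Malgrange \cite{lax,mal}. The correction may be much larger than the distance between neighboring sheets, so embeddedness needs an argument. We show that the correction is almost invariant under the shift from each sheet to the next.

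We then approximate a general $\lc$ by smooth minimal fibrations. This uses the duality argument of Sullivan \cite{su}, the rational approximation of Tischler \cite{ti}, and the ordering of minimizers familiar from the work of Moser and Bangert \cite{mo,ba}. A last perturbation keeps the closed components of $S$ closed.

We do not settle the following question.

\begin{question}
Which conditions must be added to (A), (B) and (C) when some leaves have compact closure?
\end{question}

\section{Minimal foliations and the necessity of the conditions.}

By a minimal foliation we mean a topological foliation whose plaques are locally minimal graphs that depend continuously, in the $C^\infty$ topology, on the transverse parameter. Until Section 7, $\lc$ is transversely oriented, with unit normal $\nu$. The difference of two nearby disjoint minimal graphs is a positive solution of a linear elliptic equation. The Harnack and Schauder estimates bound its derivatives by its value, and so $\nu$ is locally Lipschitz (compare \cite{so}).

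Fix a smooth complete vector field $X$ positively transverse to $\lc$, with flow $\varphi_z$. A {\it box} is an embedded set $\{\varphi_z(x): x\in B,\ |z|\le z_0\}$, with coordinates $(x,z)$, where $B$ is a closed disk in a leaf with a marked center $x_0$. A {\it sheet} is a graph $z=\sigma(x)$ over $B$, and its {\it label} is $\tau=\sigma(x_0)$. We use only labels in a small interval about $0$, for which the plaques cross the whole box.

A sequence of surfaces is {\it asymptotic to $\lc$} if its tangent planes converge uniformly to those of $\lc$. By Gronwall's inequality, the surfaces then cross each box in sheets which are $C^1$-close to plaques. If the sheets are $C^k$-close for every $k$, we say {\it smoothly asymptotic}. For minimal surfaces this is automatic.

For a function $u$ on a surface transverse to $X$, let $H(u)$ be the mean curvature of the graph $\{\varphi_{u(p)}(p)\}$, and let $L$ be its linearization at $0$. The sign is chosen so that the principal part of $L$ is a positive multiple of the Laplacian. We fix a H\"older exponent $\gamma\in(0,1)$.

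Suppose that a compact set $K$ contains no leaf. By compactness, every point of $K$ is then joined to $N-K$ by a path in its leaf of uniformly bounded length, and these paths can be kept in any given neighborhood of $K$. We call them {\it exit paths}. They persist in surfaces asymptotic to $\lc$.

We use the following known description of a Colding-Minicozzi limit minimal lamination (\cite[Theorem 0.1]{cm} and \cite{me1,me2}; see \cite[Remark on Riemannian manifolds]{wh} for general metrics). {\it Condition (A) holds. Near each point of $S$ and outside a thin tube about $S$, the surface $M_n$ consists, for large $n$, of exactly two multivalued graphs which spiral together.}

Away from $S$, give $M_n$ the transverse orientation determined by $\nu$. By this description, each meridian has intersection number $\pm2$ with $M_n$ for large $n$.

To prove (B), push $W-S$ radially away from $S$ into an open set $V$ with compact closure in $N-S$. For large $n$, collapsing the complement of a collar of $M_n\cap V$ gives a map $V\to\esf^1$. The composition has degree $\pm2$ on meridians.

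To prove (C), suppose that a positive link $\Gamma$ is null-homologous, and move it slightly off $S$. In $N-S$ it is homologous to a fixed integer combination of meridians. Its intersection number with $M_n$ is therefore bounded. But all the intersections are positive, and their number tends to infinity. This is a contradiction. The hypothesis on the leaves was not used in these two arguments.

\section{Two linear problems.}

The first lemma is a form of the Lax--Malgrange theorem.

\begin{lemma}\label{runge}
Let $L$ be a second order elliptic operator with smooth real coefficients on a closed disk $B$. In the interior of $B$, let $O$ be a nonempty open set, $D$ a compact set and $p$ a point. Let $\eta>0$.
\begin{enumerate}
\item Every $1$-jet at $p$ is within $\eta$ of the jet of some $\zeta\in C_c^\infty(\mathop{\rm int}B)$ with $\|L\zeta\|_{C^1(B-O)}<\eta$.
\item There is a bounded operator $P\colon C^{0,\gamma}(B)\to C^{2,\gamma}(B)$, with values supported in a fixed compact subset of $\mathop{\rm int}B$, such that $\|LPh-h\|_{C^{0,\gamma}(B-O)}\le\eta\|h\|_{C^{0,\gamma}}$ whenever $h$ is supported in $D$.
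\end{enumerate}
\end{lemma}

\begin{proof}
Consider the pairs $(L\zeta+k,\,j^1_p\zeta)$ with $\zeta\in C_c^\infty(\mathop{\rm int}B)$ and $k\in C^\infty_c(O)$. We claim that they are dense in $C_c^\infty(\mathop{\rm int}B)\times\R^3$, with the $C^1$ norm on the first factor. A functional annihilating them consists of a distribution $\mu$ vanishing on $O$ and a functional on $1$-jets, and $L^*\mu$ is a distribution of order at most one supported at $p$. By elliptic regularity and unique continuation, $\mu$ is supported at $p$. If $\mu\neq0$, then $L^*\mu$ has order at least two. So the functional is zero. This proves the claim and the first statement.

We may assume that the principal part of $L$ is positive. Let $G$ be the Dirichlet inverse of $L-\lambda$ for a large constant $\lambda$, and let $\beta$ be an interior cutoff equal to $1$ near $D$. For $h$ supported in $D$ we have $L(\beta Gh)=h+Rh$, where $R=\lambda\beta G+[L,\beta]G$ is bounded into $C^{1,\gamma}$. As an operator into $C^1$, $R$ is a norm limit of finite sums $\sum l_i(h)k_i$ with $k_i\in C_c^\infty(\mathop{\rm int}B)$. By the claim, choose $\zeta_i$ with $L\zeta_i$ very close to $k_i$ off $O$. Then $Ph=\beta Gh-\sum l_i(h)\zeta_i$ works.
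\end{proof}

We now apply the lemma one sheet at a time. Let $K$ be a compact set containing no leaf. Let $S$ satisfy (A), possibly with $S=\emptyset$, and let $K'\subset K-S$ be compact. Thickening an embedded exit path gives a box in $N-S$, centered at any given point of $K'$, with an open set $O\subset B$ such that $\overline O\times[-z_0,z_0]$ misses $K$. Choose finitely many such boxes $Q_i$, and smooth functions $\chi_i$ supported near their centers, with $\sum\chi_i=1$ near $K'$.

Given $\eta$, Lemma~\ref{runge} provides an operator for each plaque of $Q_i$. With $2\eta$ in place of $\eta$, it also serves for all sheets sufficiently $C^4$-close to that plaque. A partition of unity in the label gives operators $P_i(\tau)$ which are smooth in $\tau$. For a function $h$ on a surface, put
\begin{equation}\label{P}
Ph=\sum_i\ \sum_{\text{sheets in }Q_i}P_i(\tau)(\chi_ih).
\end{equation}
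A point lies on at most one sheet of each box, so we obtain the following.

\begin{lemma}\label{outer}
Let $\chi$ be a smooth function supported in $K$. On all but finitely many surfaces of a sequence smoothly asymptotic to $\lc$ in the boxes, $P$ is uniformly bounded from $C^{0,\gamma}$ to $C^{2,\gamma}$, and
$$\big\|\chi\big(LP-\textstyle\sum\chi_i\big)\big\|_{C^{0,\gamma}\to C^{0,\gamma}}\le C\eta,$$
where $C$ does not depend on $\eta$. The same holds for norms weighted by a positive function which is comparable to a constant on each sheet; $C$ then also depends on the comparison constant.
\end{lemma}

The second problem concerns the Jacobi operator of the helicoid in conformal coordinates,
$$L_0=\partial_s^2+\partial_\theta^2+2\cosh^{-2}s .$$
A different solution theory for it, under orthogonality conditions, is given in \cite{k3}. Write $|u|_k$ for the $C^{k,\gamma}$ norm of $u$ on the unit disk about a variable point.

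\begin{lemma}\label{inner}
For $\ell\ge5$ there is a linear right inverse $G_\ell$ of $L_0$ on the strip $|s|\le\ell$, commuting with translations in $\theta$ and with $s\mapsto-s$, such that
$$|h|_0\le\cosh^{5/4}s\quad\Longrightarrow\quad|G_\ell h|_2\le C\cosh^{1/4}\ell\,\cosh s\quad\text{for }|s|\le\ell-3 .$$
The constant $C$ does not depend on $\ell$.
\end{lemma}

\begin{proof}
We use the Darboux identity $L_0(\partial_s-\tanh s)=(\partial_s-\tanh s)\Delta$. The function
$$k(s,\theta)=\cosh s\int_0^s\frac{h(s',\theta)}{\cosh s'}\,ds'$$
satisfies $(\partial_s-\tanh s)k=h$ and $|k|\le C\cosh^{5/4}s$. It remains to solve $\Delta v=k$.

With $\zeta=s+i\theta$ and $a<b$, the kernel
$$E(\zeta)=\frac{e^{b\zeta}-e^{a\zeta}}{\pi(b-a)\zeta^2}$$
is a fundamental solution of $\bar\partial$, and
$$\int|E|\,d\theta\le C(e^{as}+e^{bs})\big(1+\log^+(1/|s|)\big).$$
Let $c>b$. Convolution with $E$ takes a function supported in the strip and bounded by $e^{c(s-\ell)}$ to one bounded on the strip by $Ce^{a(s-\ell)}$. The same holds for $\overline E$ and $\partial$.

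Let $k_+$ be the part of $k$ in $s>0$. Apply $E$ to pass from the exponent $5/4$ to $9/8$, restrict to the strip, and apply a conjugate kernel to pass from $9/8$ to $1$. Since $\Delta=4\partial\bar\partial$, we get a real solution of $\Delta v_+=k_+$ with $|v_+|\le Ce^{\ell/4}e^s$. Treat $s<0$ by reflection, and put
$$G_\ell h=(\partial_s-\tanh s)(v_++v_-).$$
The interior gradient estimate for $\Delta$, followed by the Schauder estimate for $L_0$, gives the bound. The symmetries are built into the construction.
\end{proof}

\section{Existence and embeddedness of bent helicoids in the fibered case.}

\begin{proposition}\label{glue}
Let $t\colon U\to\R/\pi\Z$ be a smooth submersion of a Riemannian three-manifold, with minimal fibers. Let $S\subset U$ be a properly embedded one-manifold orthogonal to the fibers, and suppose that some map $U-S\to\esf^1$ has degree $\pm2$ on every meridian. Let $K\subset U$ be a compact set containing no component of a fiber, and let $W$ be open with $\overline W\subset\mathop{\rm int}K$. For large $n$ there are minimal surfaces $M_n$, properly embedded in $W$, with the following properties.
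\begin{enumerate}
\item They converge to the foliation by fibers with singular set $S\cap W$.
\item Let $Q\cong D\times I$ be a compact smooth foliation chart in $W$ with $Q\cap S=\{0\}\times I$, and let $Q'\subset\mathop{\rm int}Q$ be compact. For large $n$, the set $M_n\cap Q'$ lies in a disk contained in $M_n\cap Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in a compact neighborhood of $K$. Put $\ve=1/n$. Constants are independent of $n$.

\medskip\noindent{\it The initial surface.}
Write the given map as $\vartheta\colon U-S\to\R/\pi\Z$. Its degrees orient the normal bundle of $S$. Since $S$ is orthogonal to the fibers, there are coordinates $(x,t)$, $x\in\C$, on tubes about $S=\{x=0\}$ in which the metric is
\begin{equation}\label{metric}
c(t)^2\big(|dx|^2+dt^2\big)+O(|x|).
\end{equation}
After a homotopy of $\vartheta$ and a $t$-dependent rotation of $x$, we may assume that $\vartheta$ is smooth and equals $\arg x$ modulo $\pi$ in the tubes. Around a closed component of $S$, the coordinate $x$ may then return as $-x$. Extend $c$ to a positive function on $U$. Choose $X$ with $Xt=1$ and with $X=\partial_t$ in the tubes. Let
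$$M=S\cup\{nt=\vartheta\}.$$
This is a smooth embedded surface, and away from $S$ it is smoothly asymptotic to the fibers. In a tube it is the helicoid
$$x=\ve\sinh s\,e^{i\theta},\qquad t=\ve\theta .$$
Let $\rho=(d^2+\ve^2)^{1/2}$, where $d$ equals $|x|$ in the tubes and is smooth and positive off $S$. On the helicoid, $\rho=\ve\cosh s$.

Let $\Phi\colon M\to M$ be the shift to the next sheet along the flow of $X$. The flow time is $\pi\ve+O(\ve^2)$. In the tubes $\Phi$ is the translation $t\mapsto t+\pi\ve$, that is, $(s,\theta)\mapsto(-s,\theta+\pi)$.

Let ${\bf n}$ be the Euclidean unit normal of the helicoid, whose $t$-component is $\tanh s$. With an even cutoff $\beta(s)$ equal to $1$ for $|s|\le1$ and to $0$ for $|s|\ge2$, put
$$Y=\beta\,{\bf n}+(1-\beta)\,{\rm sign}(s)\,\partial_t,\qquad \lambda(s)=\langle Y,{\bf n}\rangle .$$
The function $\lambda$ is even and bounded below. Outside the tubes put $Y=\pm X$. Thus $Y$ is defined up to sign and is preserved by $\Phi$ up to sign. We regard $u$ below as a section of the line bundle spanned by $Y$. Deform $M$ by $p\mapsto p+uY$ in the tubes, and by the flow of $X$ elsewhere. Let $\nc(u)$ be $c\rho^2$ times the mean curvature of the deformed surface, and in this proof let $L=D\nc(0)$.

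\medskip\noindent{\it Estimates.}
We use the local norms $|u|_k$ in the coordinates $(s,\theta)$ in the tubes, and in graph coordinates elsewhere. If $|u|_2$ and $|v|_2$ are at most a small multiple of $\rho$, then
\begin{align}
|\nc(0)|_0&\le C\ve\rho,\label{e1}\\
|\nc(u)-\nc(v)-L(u-v)|_0&\le C\rho^{-1}(|u|_2+|v|_2)\,|u-v|_2,\label{e2}\\
|Lu-L_0(\lambda u)|_0&\le C\rho\,|u|_2\quad\text{in the tubes},\label{e3}\\
|\Phi^*\nc(u)-\nc(\Phi^*u)|_0&\le C\ve\,(\ve\rho+|\Phi^*u|_2).\label{e4}
\end{align}

To see this in a tube, dilate by $1/\rho$ about a point of $M$ and divide the metric by the value of $c^2$ there. The unit patches of the helicoid, together with $Y$, form a bounded family of uniformly nondegenerate immersions. By (\ref{metric}), the metric $g$ differs from the Euclidean metric $g_0$ by $O(\rho)$ in every $C^k$. This gives (\ref{e2}) and (\ref{e3}), and it gives (\ref{e1}) where $|s|\le2$.

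Where $|s|\ge2$, the dilated surface is a graph $\sigma=O(\ve/\rho)$ over a fiber. Its mean curvature ${\cal H}(g,\sigma)$ depends smoothly on both arguments, and
$${\cal H}(g,0)={\cal H}(g_0,\sigma)={\cal H}(g_0,0)=0 .$$
Hence ${\cal H}(g,\sigma)=O(\rho\cdot\ve/\rho)=O(\ve)$, which is (\ref{e1}).

Conjugating $\nc$ by $\Phi$ amounts to translating the metric and $c$ by $\pi\ve$ in $t$. Every translate satisfies (\ref{metric}) and has minimal fibers, so the preceding bounds may be differentiated in the translation parameter. The derivative of $\nc(0)$ is $O(\ve\rho)$, and that of $\nc(u)-\nc(0)$ is $O(|u|_2)$. This gives (\ref{e4}).

Outside the tubes, use coordinates with $X=\partial_t$. The sheets are graphs $t=\tau+\ve b(x,\tau,\ve)$ with $b$ smooth and $\tau\in\pi\ve\Z$, and $\Phi$ increases $\tau$ by $\pi\ve$. So $\nc(u)$ is a smooth function of $x,\tau,\ve$ and the $2$-jet of $u$, vanishing when $\ve=0$ and $u=0$. The estimates follow there too.

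\medskip\noindent{\it An approximate inverse.}
Put
$$\|h\|=\sup\rho^{-5/4}|h|_0,\qquad\|u\|_*=\sup\rho^{-1}|u|_2,$$
and consider sections $h$ supported in $K$. Let $\chi$ be a cutoff supported in $\mathop{\rm int}K$ and equal to $1$ near $\overline W$. For a small $r>0$, let $\chi_0$ be a cutoff depending on $|x|/r$, equal to $1$ for $|x|\le r$ and to $0$ for $|x|\ge2r$. Define $\ell$ by $\ve\cosh(\ell-5)=3r$.

In each tube, lift $h$ to the strip $|s|\le\ell$, extending it by zero in $\theta$ if the axis is an arc, and set
$$P_{\rm in}h=\chi_0\lambda^{-1}G_\ell h .$$
By the symmetries of $G_\ell$, this is well defined around closed components and commutes with $\Phi^*$. Lemma~\ref{inner} gives $\|P_{\rm in}h\|_*\le Cr^{1/4}\|h\|$, with $C$ independent of $r$. By (\ref{e3}),
$$LP_{\rm in}h=\chi_0h+Ah+Bh,\qquad Ah=[L_0,\chi_0]G_\ell h,\qquad\|Bh\|\le Cr\|h\| .$$
Fix $r$ so that $\|\chi B\|\le1/8$.

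The section $k=(1-\chi_0)h-Ah$ vanishes where $|x|<r$, and $\|k\|\le C\|h\|$. Apply Lemma~\ref{outer} with $K'=K-\{|x|<r\}$, and let $P_{\rm out}k$ be the operator (\ref{P}) applied to $k/(c\rho^2)$. If $\eta$ is small, then ${\cal P}h=P_{\rm in}h+P_{\rm out}k$ satisfies, for large $n$,
\begin{equation}\label{par}
\|{\cal P}h\|_*\le C\|h\|,\qquad\|\chi(L{\cal P}h-h)\|\le\tfrac14\|h\| .
\end{equation}
In a box, $\Phi$ preserves the coordinate $x$ and changes the label and the cutoffs by $O(\ve)$. Also $A$ commutes with $\Phi^*$. Hence
\begin{equation}\label{comm}
\|\Phi^*{\cal P}h-{\cal P}\Phi^*h\|_*\le C\ve\|h\| .
\end{equation}

\medskip\noindent{\it Existence.}
Let $T(h)=\chi\,(h-\nc({\cal P}h))$. Since $\rho\ge\ve$, (\ref{e1}) gives $\|T(0)\|\le C\ve^{3/4}$. By (\ref{e2}) and (\ref{par}), on any ball of radius $O(\ve^{3/4})$ the map $T$ has Lipschitz constant at most
$$\tfrac14+C\ve^{-1/4}\ve^{3/4}\le\tfrac12 .$$
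So $T$ has a fixed point with $\|h\|\le C\ve^{3/4}$. The section $u={\cal P}h$ satisfies
\begin{equation}\label{size}
|u|_2\le C\ve^{3/4}\rho ,
\end{equation}
and $\nc(u)=0$ where $\chi=1$. Let $M_n$ be the part of the deformed surface in $W$. It is minimal and properly immersed.

\medskip\noindent{\it Embeddedness.}
From (\ref{e4}), (\ref{comm}) and $|\Phi^*\chi-\chi|_0\le C\ve$ we get
$$\|\Phi^*T(h)-T(\Phi^*h)\|\le C\ve\cdot\ve^{3/4}\cdot\ve^{-1/4}=C\ve^{3/2}.$$
Since $h=T(h)$, it follows that $\|\Phi^*h-h\|\le\frac12\|\Phi^*h-h\|+C\ve^{3/2}$. By (\ref{comm}) again,
\begin{equation}\label{slow}
|\Phi^*u-u|\le C\ve^{3/2}.
\end{equation}

Suppose that distinct points $p,q\in M$ are moved to the same point of $W$. If neither lies in a region $|s|\le2$, then both move along one flow line of $X$. We may assume $q=\Phi^m(p)$ with $m\ge1$. The flow time from $p$ to $q$ is at least $m\ve$, while by (\ref{slow}) their displacements differ by at most $Cm\ve^{3/2}$. This is impossible.

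If one of the points has $|s|\le2$, then (\ref{size}) shows that both have $\rho\le C\ve$ and lie within $O(\ve^{7/4})$ of each other. After dilation by $1/\ve$ and a screw motion, they lie in a fixed compact part of the standard helicoid. There the deformation tends to zero in $C^1$, so it is injective. Thus $M_n$ is embedded.

Statement 1 follows from (\ref{size}). For statement 2, choose the coordinates on $Q$ to agree with $(x,t)$ near the axis. Then $\vartheta=\arg x+b$ on $Q-S$, with $b$ real valued and zero near the axis. So $M\cap Q$ is parametrized by the points $(\varrho e^{i\theta},t)$, where $\varrho$ ranges over an interval symmetric about $0$ and $t$ is the unique solution of $t=\ve(\theta+b(\varrho e^{i\theta},t))$. A suitable rectangle in $(\varrho,\theta)$ gives the required disk, and the small deformation preserves this property.
\end{proof}

\section{Approximation results.}

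In this section $\lc$ has no relatively compact leaf and satisfies (C). We may assume that $N$ is connected. Our goal is to approximate $\lc$ on compact sets by foliations to which Proposition~\ref{glue} applies. The first step follows Sullivan \cite{su}.

\begin{lemma}\label{fibration}
For every compact smooth domain $K\subset N$, there are smooth maps $f_j\colon K\to\R/\Z$ whose fibers are asymptotic to $\lc$ and with $Xf_j\to\infty$ uniformly.
\end{lemma}

\begin{proof}
For $\delta>0$, let ${\cal C}_\delta$ be the field of convex cones $\langle v,\nu\rangle\ge\delta|v|$. It suffices to find a closed one-form which is positive on the nonzero vectors of ${\cal C}_\delta$ over $K$. Indeed, as in \cite{ti}, a small perturbation on $K$ has rational periods, and a large multiple of it is the differential of a map to $\R/\Z$.

Suppose that there is no such form. By the Hahn--Banach theorem, some probability measure on the unit vectors of ${\cal C}_\delta$ over $K$, viewed as a current, annihilates all closed forms on $N$. Regularize this current by averaging it over a family of diffeomorphisms close to the identity. We obtain a nonzero smooth vector field $Z$, supported in a compact set $K^+$ and with values in ${\cal C}_{\delta/2}$, such that $\int\omega(Z)=0$ for all closed $\omega$. In particular $Z$ preserves volume.

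Choose a small $l>0$, and then a finite set which is sufficiently dense in $K^+$. Consider the directed graph with these vertices whose edges are the short positively transverse geodesics. With these choices, for each arc of length $l$ in an orbit of $Z$, vertices nearest to its two ends are joined by an edge.

By (C), no nontrivial nonnegative integer combination of edges is a null-homologous cycle, since corners can be rounded. The relations involved are rational, so the same holds for real combinations. By finite dimensional separation, there is a closed form $\omega$ whose integral over each edge is at least $1$. Every orbit segment $\Gamma$ of $Z$ is shadowed by an edge path, and so
$$\int_\Gamma\omega\ge{\rm Length}(\Gamma)/l-C .$$
Integrating this over the orbit segments of duration $T$ starting in $K^+$ gives
$$0=T\int\omega(Z)\ge\frac Tl\int|Z|-C\,{\rm Vol}(K^+).$$
This is false for large $T$.
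\end{proof}

Next we construct barriers on both sides of a fiber. The difficulty is that the fibers may have arbitrarily large area.

\begin{lemma}\label{barrier}
Let $U\Subset U'$ be connected relatively compact smooth domains. Let $f_j$ be given by Lemma~\ref{fibration} on $\overline{U'}$, and let $F_j$ be a fiber of $f_j$. For large $j$ there are functions $u_j^-<0<u_j^+$, defined on the part of $F_j$ in a fixed neighborhood of $\overline U$ and tending uniformly to zero, with $H(u_j^+)<0<H(u_j^-)$.
\end{lemma}

\begin{proof}
First we smooth $F_j$. In each of finitely many small boxes in turn, use a cutoff to interpolate each sheet passing near the center with the plaque having the same label. Each step preserves $C^1$-closeness to plaques, and preserves $C^k$-closeness where it already holds. We obtain immersed surfaces $F_j^*$, which are graphs over $F_j$ of height $o(1)$ and are smoothly asymptotic to $\lc$ on a given compact subset of $U'$.

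Fix a compact neighborhood $K\subset U'$ of $\overline U$. Choose compact smooth domains $\Omega_j\subset F_j^*$, lying over $K$ and containing the part over a fixed neighborhood of $\overline U$. Let $J=\Delta+q$ be the Jacobi operator, where $q=|A|^2+{\rm Ric}(\nu,\nu)$. We claim that for large $j$ the problem
$$J\psi_j=-1\ \text{ in }\Omega_j,\qquad\psi_j=0\ \text{ on }\partial\Omega_j$$
has a nonnegative solution, bounded independently of $j$.

If not, then along a subsequence there are $v_j\ge0$ on $\Omega_j$, vanishing on the boundary, with $\max v_j=v_j(p_j)=1$ and $Jv_j\ge-o(1)$. Take the first eigenfunction if the first eigenvalue of $-J$ is nonpositive, and $\psi_j/\max\psi_j$ otherwise. Extend $v_j$ by zero.

Lift everything to the maximal abelian cover $\widehat U$ of $U'$. There $f_j$ lifts to a real function increasing along $X$, so a component of the lift of $F_j$ meets each flow line of $X$ at most once. The same is true of each leaf in $\widehat U$. Otherwise, tilting a path in the leaf and closing it along the flow line would give a closed transversal in $\widehat U$, whose projection is null-homologous.

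After deck transformations, we may assume that the lifts of $p_j$ converge to a point $p$. Let $\Lambda$ be the leaf through $p$. Near $K$, the lifted surfaces converge to $\Lambda$ as single valued graphs over compact subsets. The leaf $\Lambda$ has three further properties.
\begin{itemize}
\item Its part over $K$ is proper and has polynomial area growth with respect to the distance $d$ from $p$ in $\widehat U$. Indeed, it meets each lifted box at most once, and the deck group is finitely generated and abelian.
\item It carries a positive Jacobi field $\phi$. Nearby leaves are single valued graphs over its compact subsets, and by the Harnack inequality their normalized heights subconverge.
\item There is $c>0$ such that, for all compactly supported $\xi\in H^1(\Lambda)$ supported over $K$,
\begin{equation}\label{coercive}
\int|\nabla\xi|^2-q\xi^2=\int\phi^2|\nabla(\xi/\phi)|^2\ge c\int\xi^2 .
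\end{equation}
For this, use exit paths to join each small disk over $K$, by a chain of boundedly many disks of fixed size, to a disk on which $\xi=0$. Along a chain, $\phi$ is comparable to a constant. Apply the Poincar\'e inequality to $\xi/\phi$ on each chain and sum; the overlap is bounded.
\end{itemize}

By the Caccioppoli inequality, a subsequence of the $v_j$ converges weakly in $H^1_{\rm loc}$ to a function $v$ on $\Lambda$, supported over $K$, with $0\le v\le1$ and $Jv\ge0$. Since $\Delta v_j\ge-C$ and $v_j(p_j)=1$, the mean value inequality shows that $v\not\equiv0$. Put $\beta=(e^{-\kappa d}-e^{-\kappa R})^+$. Testing $Jv\ge0$ with $v\beta^2$ and using (\ref{coercive}) gives $c\int v^2\beta^2\le\int v^2|\nabla\beta|^2$. As $R\to\infty$,
$$c\int v^2e^{-2\kappa d}\le\kappa^2\int v^2e^{-2\kappa d}<\infty .$$
This is false when $0<\kappa^2<c$, which proves the claim.

Near $\overline U$, the $\psi_j$ are bounded in $C^3$ by interior estimates. They are also bounded away from zero, since a nonnegative solution of $J\psi=-1$ has no interior zero. Push $F_j^*$ along its normal by $\pm\kappa_j\psi_j$, where $\kappa_j\to0$ sufficiently slowly. The resulting surfaces lie on the two sides of $F_j$ and have mean curvature $\mp\kappa_j(1+o(1))$.
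\end{proof}

\begin{lemma}\label{almost}
For every relatively compact open set $V$, there are smooth submersions $f_j\colon V\to\R/\Z$ whose fibers are smoothly asymptotic to $\lc$, such that on the sheets of any fixed box in $V$ the function $w=1/Xf_j$ is positive and satisfies
\begin{equation}\label{harnack}
\|w\|_{C^3}\le C\inf w,\qquad\|Lw\|_{C^1}\le o(1)\inf w .
\end{equation}
\end{lemma}

\begin{proof}
Choose $U\Supset V$, and a smooth function $\mu\ge0$ whose zero set is a compact neighborhood of $\overline V$ in $U$. Take $f=f_j$ and the barriers for $f^{-1}(0)$ from Lemma~\ref{barrier}. Let
$$\widetilde U=\{(p,k)\in U\times\R: f(p)=k \bmod 1\},\qquad\tilde f(p,k)=k .$$
For each integer $k$, the lifted barriers bound sets $A_k^-\subset\{\tilde f<k\}\subset A_k^+$. Put
$$E_k^-=\bigcup_{i\le k}A_i^-,\qquad E_k^+=\bigcap_{i\ge k}A_i^+ .$$
Only finitely many terms matter in each, and both families increase with $k$. The set $E_k^+-E_k^-$ lies within flow time $o(1)$ of $\{\tilde f=k\}$. Among the sets $E$ with $E_k^-\subset E\subset E_k^+$, let $E_k$ minimize
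$${\cal E}_k(E)={\rm Per}(E;\widetilde U)+\kappa\int_{E-E_k^-}\mu\,(\tilde f-k).$$
Here $\kappa=\kappa_j>0$ is so small that, between the obstacles, $\kappa\mu|\tilde f-k|$ is less than $1/j$ and much less than the absolute mean curvature of the barriers. We take the $E_k$ to be deck translates of $E_0$.

The boundary of a minimizer does not touch the obstacles in $\widetilde U$. If it touched $\partial A_i^+$, we could push that barrier slightly down near the contact point, keeping $H$ negative. By the divergence theorem, removing the region swept out would lower ${\cal E}_k$. The lower obstacle is similar. Hence $\partial E_k$ is a smooth surface with $H=\kappa\mu(\tilde f-k)$.

Comparison with $\{\tilde f<k\}$ bounds its area in a small interior ball of radius $r$ by $\pi r^2(1+O(r))+o(1)$. By Allard's theorem \cite{al}, over any given compact subset of $U$ it is a single graph over $\{\tilde f=k\}$, and these graphs are asymptotic to $\lc$.

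We claim that any two minimizers $E_k$ and $E_{k+1}$ are strictly ordered near $\overline V$. We have
$${\cal E}_k(E_k\cap E_{k+1})+{\cal E}_{k+1}(E_k\cup E_{k+1})\le{\cal E}_k(E_k)+{\cal E}_{k+1}(E_{k+1}),$$
so $E'=E_k\cap E_{k+1}$ also minimizes ${\cal E}_k$. The graph $\partial E_{k+1}$ lies weakly above $\partial E'$. It is a supersolution of the equation of $\partial E'$, strictly so where $\mu>0$. Exit paths lead from every point into $\{\mu>0\}$, so the strong maximum principle shows that the two graphs are disjoint. Thus $\partial E'=\partial E_k$, which proves the claim.

Near $\overline V$, the $\partial E_k$ are therefore disjoint, ordered minimal surfaces, with gaps tending to zero. Along a flow line of $X$, let $\sigma_k$ be the time at which $\partial E_k$ is crossed. Interpolate linearly in $k$, and convolve with a fixed even, nonnegative, compactly supported bump function of integral one. This gives a smooth increasing function $\sigma_t$, $t\in\R$, independent of the choice of time origin. The surfaces $z=\sigma_t$ are the level sets of a smooth submersion, which descends to the required map $V\to\R/\Z$.

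In a box, $w=\partial_t\sigma_t$ is a convex combination of a bounded number of gaps $\sigma_{k+1}-\sigma_k$. Each gap is a positive solution of a linear equation whose coefficients differ from those of $L$ by $o(1)$ in $C^1$. The Harnack and Schauder estimates give (\ref{harnack}).
\end{proof}

It remains to make the fibers exactly minimal, and at the same time to close up the orthogonal trajectories.

\begin{proposition}\label{approx}
Let $S$ satisfy (A), let $S'\subset S$ be a compact one-manifold, and let $W\supset S'$ be relatively compact and open. There are smooth submersions $W\to\R/\Z$ with minimal fibers asymptotic to $\lc$, and one-manifolds $S_j'$ orthogonal to these fibers which converge to $S'$ in $C^1$ as embeddings.
\end{proposition}

\begin{proof}
Choose a point $p_\alpha$ on each closed component $\alpha$ of $S'$, and take $X=\nu$ at these points. Let $K$ be a compact neighborhood of $\overline W$, and let $\chi$ be a cutoff supported in $K$ and equal to $1$ near $\overline W$. Take the boxes of Lemma~\ref{outer} for $K'=K$, with no curves to avoid. Also choose a box $Q_\alpha$ centered at each $p_\alpha$, reaching outside $K$ in the same way and meeting $S$ only in a short arc of $\alpha$. We take its coordinates $x$ to be orthonormal at $p_\alpha$. Let $f_j$ be given by Lemma~\ref{almost} on a set containing all these boxes.

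On a fiber of $f_j$, write $\|\cdot\|$ for the uniform H\"older norms and $\|\cdot\|_w$ for the supremum of the local H\"older norms divided by $w$. By Lemma~\ref{outer} and (\ref{harnack}), we can fix $P$ so that $\chi(LP-1)$ has norm at most $1/4$ in both.

\medskip\noindent{\it Tilting the leaves.}
Let $\delta$ and $\eta'$ be small numbers, to be chosen in that order. Let $\beta(\tau)\ge0$ be a bump function of the label in $Q_\alpha$. We require that, along $\alpha$, it be supported in $|z|<\delta$ and have $\int\beta\,dz=1$.

By the first part of Lemma~\ref{runge} and a partition of unity in $\tau$, there are compactly supported functions $\zeta_{\alpha,i}(\tau)$, $i=1,2$, on the base of $Q_\alpha$, with the following properties. They are smooth in $\tau$ and vanish when $\beta(\tau)=0$. On the plaque with label $\tau$, the $C^1$ norm of $L\zeta_{\alpha,i}$ near $K$ is at most $\eta'$. At the point of $\alpha$ on that plaque,
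$$|\zeta_{\alpha,i}|+|\nabla\zeta_{\alpha,i}-\beta(\tau)e_i|\le\eta' .$$
For a parameter $a=(a_\alpha)$ with $a_\alpha\in\R^2$, let $\zeta_a$ be the sum of the functions $a_{\alpha,i}\zeta_{\alpha,i}(\tau)$, placed on the sheets of the fibers of $f_j$. Below, $C'$ may depend on $\delta$, $\eta'$ and these functions, while $C$ and the constants in $O(\cdot)$ do not.

For small $|a|$ and large $j$, solve on each fiber
\begin{equation}\label{fix}
h=\chi\,\big(h-H(u)\big),\qquad u=\zeta_a+Ph .
\end{equation}
The right side is a contraction near $h=0$, and the solution satisfies
\begin{equation}\label{hsize}
\|h\|\le C\eta'|a|+C'|a|^2+o(1).
\end{equation}
Where $\chi=1$, the graph of $u$ is minimal.

\medskip\noindent{\it The graphs form a foliation.}
Identify nearby fibers $\{f_j=t\}$ by the flow of $X$. Equation (\ref{fix}) depends smoothly on $t$ and $a$, and hence so does $u$. Where $\chi=1$, elliptic regularity makes $u$ a smooth function on $N$. Let a dot denote $\partial_t=wX$. Differentiating (\ref{fix}) gives
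$$\dot h=\dot\chi\,(h-H(u))+\chi\big(\dot h-DH(u)(w+\dot u)\big),\qquad\dot u=\dot\zeta_a+\dot Ph+P\dot h .$$
The label of a sheet changes at the rate $w$, and the cutoffs at the rate $O(w)$. By (\ref{harnack}), therefore,
$$\|\dot\zeta_a\|_w\le C'|a|,\qquad\|\dot Ph\|_w\le C\|h\|,\qquad\|DH(u)w\|_w\le C\|u\|+o(1).$$
The operator $\chi(1-DH(u)P)$ has norm at most $1/2$. Hence $\|\dot h\|_w+\|\dot u\|_w\le C'|a|+o(1)$, and so
$$|Xu|=|\dot u|/w\le\tfrac12 .$$
It follows that $\Psi(p)=\varphi_{u(p)}(p)$ is a diffeomorphism near $\overline W$. The map $f_{j,a}=f_j\circ\Psi^{-1}$ is a smooth submersion on $W$ with minimal fibers.

\medskip\noindent{\it Closing the trajectories.}
In $Q_\alpha$, the orthogonal trajectories of a foliation with slope $\xi$ satisfy $dx/dz=\Xi(x,z,\xi)$, where $\Xi$ is smooth and $\partial_\xi\Xi=-I$ at the origin. At distance $d$ from $\alpha$, by (\ref{hsize}), the slope of the fibers of $f_{j,a}$ differs from that of $\lc$ by
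$$\beta\,a_\alpha+O(\eta'|a|)+O\big(C'(d+|a|)|a|\big)+o(1).$$
Along the rest of $\alpha$ the same holds without the first term.

Start at the point of $\alpha$ with $z=-\delta$. Follow the trajectory of $f_{j,a}$ forward to the level $z=\delta$, and also backward around $\alpha$ to that level. By Gronwall's inequality, both arcs stay within $C'|a|+o(1)$ of $\alpha$. Let $G_j(a)$ list, for all $\alpha$, the forward endpoint minus the backward endpoint. This is continuous in $a$, and a second application of Gronwall's inequality gives
$$|G_j(a)+a|\le C(\delta+\eta')|a|+C'|a|^2+o(1).$$
Choose $\delta$ and $\eta'$ so that the right side is at most $|a|/2+o(1)$ for small $|a|$. Then $a\mapsto a+G_j(a)$ maps a ball of radius $o(1)$ into itself. By Brouwer's theorem, $G_j(a_j)=0$ for some $a_j\to0$.

The fibers of $f_{j,a_j}$ are asymptotic to $\lc$, and they have closed orthogonal trajectories converging to the curves $\alpha$. For an arc of $S'$, take the trajectory with the same initial point and length.
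\end{proof}

\section{The proof of Theorem~\ref{main} in the transversely oriented case.}

Necessity was proved in Section 2, so assume (A), (B) and (C). Let $N_m$ be an exhaustion by relatively compact open sets, and fix $m$. Choose a compact neighborhood $K$ of $\overline{N_m}$ and relatively compact open sets $U\Subset U'$ containing $K$. Choose a compact one-manifold $S'\subset S$ which contains $S\cap\overline{U'}$ and has its endpoints outside $\overline{U'}$. Apply Proposition~\ref{approx} on an open set containing $S'\cup\overline{U'}$.

For large $j$, the one-manifold $S_j=S_j'\cap U$ is properly embedded in $U$. A homeomorphism close to the identity carries $S_j'$ to $S'$, so (B) supplies a map $U-S_j\to\esf^1$ of degree $\pm2$ on meridians. Exit paths show that $K$ contains no component of a fiber. Thus Proposition~\ref{glue} applies with $W=N_m$. Taking first $j=j(m)$ and then $n=n(m)$ large enough, we obtain minimal surfaces $\Sigma_m$, properly embedded in $N_m$, which converge to $\lc$ with singular set $S$.

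We must arrange that this sequence is locally simply connected. Near a point of $N-S$ this follows from the curvature bound. For $p\in S$, take a ball $B'$ about $p$ in which the squared distance from $p$ is strictly convex. Since the fibrations and curves converge, there is a smaller concentric ball $B$, independent of $m$ and $j$, with the following property. For large $j$, some chart $Q\subset B'$ as in Proposition~\ref{glue} contains $\overline B$ in its interior.

Cover $S$ by a locally finite family of such balls $B$. In choosing $j(m)$ and $n(m)$, impose statement 2 of Proposition~\ref{glue} for the finitely many balls with $\overline{B'}\subset N_m$. Then $\Sigma_m\cap B$ lies in a minimal disk contained in $\Sigma_m\cap B'$. By the maximum principle, each of its components is simply connected. \hfill$\Box$

\section{The proof of Theorem~\ref{main} in the general case.}

Pass to the double cover of transverse orientations, with deck involution $\iota$. Choose $X$ with $\iota_*X=-X$, and choose all domains invariant. Section 2 applies to the lifted surfaces. If the collars there are taken symmetrically along $X$, the collapsing map is conjugated by $\iota$. This proves necessity.

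For sufficiency we make each step equivariant.

In Lemma~\ref{fibration}, replace $f_j$ by $f_j-f_j\circ\iota$. Its differential is still positive on the cones, and it changes sign under $\iota$.

In Lemma~\ref{almost}, take $\mu$ invariant, and lift $\iota$ to $\widetilde U$ by $(p,k)\mapsto(\iota p,-k)$. Use the levels $k\in\frac14+\frac12\Z$ instead of the integers. Choose the barriers and a minimizer at the level $\frac14$. Obtain those at the other levels by deck translation and by the operation $E\mapsto\widetilde U-\iota E$, which exchanges upper and lower obstacles. We showed that arbitrary minimizers at consecutive levels are ordered, so this family is ordered. The interpolation uses an even kernel, so the resulting submersion changes sign under $\iota$.

Each component of $S$ lifts to two curves exchanged by $\iota$, because a direction along it determines a transverse orientation. In Propositions~\ref{glue} and~\ref{approx}, choose the tubes and the boxes $Q_\alpha$ in pairs, using the coordinates $(\bar x,-t)$ on the second tube of a pair. Use one parameter $a_\alpha$ for each pair of closed curves. Take $\chi$, $c$ and $d$ invariant, and average the operator (\ref{P}) with its conjugate by $\iota$. The equivariant form of (B) makes the initial surface $M$ invariant.

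Both contractions now commute with $\iota$, so their fixed points are invariant. The resulting embedded minimal surfaces descend to $N$. \hfill$\Box$

\section{Applications and examples.}

\noindent{\it Proof of Theorem~\ref{curve}.}
Suppose that $\alpha$ is an orientation reversing loop. A foliation orthogonal to $\alpha$ is transversely oriented in a thin tube about it. In this tube a meridian is freely homotopic, off $\alpha$, to its reverse, so (B) fails. By Section 2, $\alpha$ is not a singular set.

Otherwise the normal bundle of $\alpha$ is trivial. Consider a tubular neighborhood foliated by orthogonal minimal disks. No leaf is relatively compact in it. Twice the angular coordinate gives (B). Projection along the leaves onto $\alpha$ is strictly monotone on positive transversals, which gives (C). So Theorem~\ref{main} applies.

It remains to show that such a foliation exists. Let $v$ be a unit vector at a point $p$, and let $r$ be small. In normal coordinates there is a unique small minimal graph over the disk of radius $r$ in $v^\perp$ which has affine boundary values and passes through $p$ with normal $v$. This follows from the implicit function theorem after dilating by $1/r$, and the graph depends smoothly on $v$ and $r$.

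Taking $r$ to be a small smooth function of $p$, we get a smooth parametrization $E(v,x)$, $x\in v^\perp$, with $E(v,0)=p$ and $D_xE(v,0)$ the inclusion. Parametrize $\alpha$ by arc length. In a locally Lipschitz normal frame, the map $(t,x)\mapsto E(\alpha'(t),x)$ is locally Lipschitz. Its $t$-derivative is $\alpha'(t)+O(|x|)$, and its $x$-derivative is the frame up to $O(|x|)$. It is therefore locally bi-Lipschitz near $x=0$. As $\alpha$ is properly embedded, the map is a homeomorphism from a thin neighborhood of the zero section onto a neighborhood of $\alpha$. \hfill$\Box$

\medskip\noindent{\it Proof of Corollary~\ref{convex}.}
If a leaf had compact closure in $O$, then $|x|^2$ would attain its maximum over that closure on some leaf. This contradicts the maximum principle.

Let $O$ be convex. Then $\lc$ is transversely orientable. Since $H^2(O;\Z)=0$, there is a class in $H^1(O-S;\Z)$ taking the value $\pm2$ on every meridian, so (B) holds.

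For (C), we show that there is no closed transversal. By Novikov's theorem \cite{no} (see \cite{sol} for topological foliations), a null-homotopic closed transversal produces a vanishing cycle; this step takes place on a spanning disk and needs no compactness of the ambient manifold. A vanishing cycle is a loop $\Gamma_0$, essential in its leaf, whose displacements $\Gamma_\tau$ along $X$ into the nearby leaves on one side are null-homotopic loops in those leaves. We may take $\Gamma_0$ smooth, with transverse double points. The $\Gamma_\tau$ then have bounded length and lie in a compact convex set $K\subset O$.

Lift $\Gamma_\tau$ to the universal cover of its leaf, which is a plane, and fill in the bounded complementary regions. The result is a compact simply connected set $D_\tau$. By the convex hull property it maps into $K$. Since $\Delta|x|^2=4$ on a minimal surface, its area is bounded. The curvature is nonpositive, so its inradius, and hence its intrinsic diameter, is bounded too.

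As $\nu$ is Lipschitz near $K$, any displacement of $D_\tau$ along $X$ into a leaf between those of $\Gamma_\tau$ and $\Gamma_0$ has height $O(\tau)$. For small $\tau$, the set of intermediate leaves into which $D_\tau$ can be displaced is therefore closed. It is open because $D_\tau$ is simply connected. So $D_\tau$ can be moved into the leaf of $\Gamma_0$, where it contracts $\Gamma_0$. This is a contradiction. \hfill$\Box$

\medskip
Neither (B) nor (C) is automatic in a general domain of $\R^3$. Condition (B) fails for the horizontal foliation of $\R^3-\{0\}$ with $S$ the positive vertical axis, since a meridian bounds a disk in the complement of $S$.

For (C), solve Bj\"orling's problem along the curves $\theta\mapsto(\cos\theta,\sin\theta,ce^\theta)$, $c\in\R$, requiring the surfaces to be orthogonal to the unit cylinder. By analytic dependence and uniqueness, the solutions foliate a neighborhood of the unit circle. The circles on the cylinder at heights $\pm\tau$, oriented oppositely, form a null-homologous positive link. So this foliation is not a Colding-Minicozzi limit for any singular set.

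\medskip\noindent{\it Proof of Theorem~\ref{sharp}.}
Conditions (A) and (C) are clear. For (B), use twice the argument of a conformal coordinate with a zero at $p$ and a pole at $q$. Suppose that $M_n$ converges as stated, and let $\widetilde M_n$ be its preimage in $\esf^2\times\R$.

We claim that $\widetilde M_n$ is an annulus for large $n$. Over the complement of small disks $D_p$ and $D_q$, it consists of two spiraling strips. Consider the part over $D_p$. A regular horizontal slice of it contains no closed curve, by local simple connectivity and the maximum principle for the height. So the slice consists of arcs ending on the two boundary spirals, and by parity one of these arcs joins the two spirals.

Thus every point at a regular height is joined to the first spiral by a path with small variation in height. Every loop in this part is then a product of conjugates of small loops, which are contractible in $\widetilde M_n$. The same holds over $D_q$. Hence $\widetilde M_n$ is connected and has cyclic fundamental group. It is orientable and has at least two ends, so it is an annulus.

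By the main theorem of Hauswirth, Kilian and Schmidt \cite{hks}, a properly embedded minimal annulus in $\esf^2\times\R$ is foliated by horizontal round circles. Write these as the zero sets of $F=\langle x,a(t)\rangle-b(t)$, where $|a|^2-b^2=1$. On $F=0$, the derivatives along $\esf^2$ satisfy
$$|\nabla F|=1,\qquad\nabla^2F=-b\,g_{\esf^2},\qquad\langle\nabla F,\nabla F_t\rangle=-bF_t ,$$
and the minimal surface equation reduces to $F_{tt}=b$. So $a''=\mu a$ and $b''=(\mu-1)b$ for some function $\mu$. Consequently $a\times a'$ and $e=|a'|^2-b'^2-b^2$ are constant.

If $a\times a'=0$, the annulus is rotationally invariant. Otherwise write $a=\sqrt{1+b^2}\,e^{i\psi}$ in a fixed plane, with $(1+b^2)\psi'=m>0$. If $b\equiv0$, the annulus is invariant under a one-parameter group of screw motions. In the remaining case, $b$ oscillates between values $\pm B$, and
$$m^2=(1+B^2)(e+B^2),\qquad b'^2=(B^2-b^2)(e+1+B^2+b^2).$$
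As $b$ goes from $-B$ to $B$, the angle $\psi$ increases by
$$\Theta=\int_{-B}^B\frac{\sqrt{1+B^2}}{(1+b^2)\sqrt{B^2-b^2}}\sqrt{\frac{e+B^2}{e+1+B^2+b^2}}\,db .$$
Without the last factor the integral equals $\pi$, so $0<\Theta<\pi$. Since $(a,b)$ and $(-a,-b)$ define the same circle, the annulus is invariant under a screw motion with angle $\Theta+\pi$.

In every case, $\widetilde M_n$ has a symmetry which acts on $\esf^2$ as a rotation whose angle is at distance at least $\pi/3$ from $\pi\Z$. A subsequence of these rotations converges. The limit preserves $\{p,q\}$, because the curvature blows up exactly over these two points. Its square is a nontrivial rotation fixing both $p$ and $q$. Hence they are antipodal. \hfill$\Box$

\end{document}
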